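\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf The Maslov Index and the Escape Rate of Eigenvalues of Sturm-Liouville Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu, Wu and Zhu \cite{HLWZ2} identified the jump of the $j$-th eigenvalue, at an isolated singular point of a path of boundary conditions, with a Maslov index. We prove the jump formula for arbitrary continuous paths and for integrable, weakly varying coefficients, and we give the optimal bound on the displacement of the eigenvalue branches. We then find how fast the eigenvalues counted by the Maslov index escape to $-\infty$, uniformly over all self-adjoint boundary conditions. A quadratic escape law forces a matching condition on the endpoint means of the coefficients, and we characterize the leading coefficients for which this condition is also sufficient. This extends a scalar criterion of Kasahara and Bennewitz to systems and shows that its unrestricted extension is false. Lastly, the possible escape exponents are shown to fill exactly the interval $(1,\infty)$.
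\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 34B24, 34B20, 34L15, 53D12.

\bigskip
\noindent{\bf Key Words}. Sturm-Liouville system, eigenvalue, Maslov index, Weyl matrix, Tauberian theorem.

\section{Introduction}

We study the Sturm-Liouville system
\begin{equation}\label{SL}
-\frac{d}{dt}\big(P\dot x+Qx\big)+Q^*\dot x+Rx=\lambda Dx,\qquad t\in[0,T].
\end{equation}
The coefficients are measurable $n\times n$ complex matrices, $P,R,D$ are Hermitian, and $P,D$ are positive definite almost everywhere. The only regularity assumption is
\begin{equation}\label{L1}
a:=P^{-1},\quad b:=P^{-1}Q,\quad c:=R-Q^*P^{-1}Q\quad\text{and}\quad D\quad\text{belong to }L^1(0,T).
\end{equation}
With $y=P\dot x+Qx$, equation \eqref{SL} is understood as
\begin{equation}\label{Ham}
\dot x=ay-bx,\qquad \dot y=b^*y+(c-\lambda D)x .
\end{equation}
We write $\ip uv=v^*u$, $B[u]=\ip{Bu}u$ and $\|x\|^2=\int_0^TD[x]\,dt$. Euclidean and operator norms are denoted by $|\cdot|$.

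Put $N=2n$, $\Gamma_0x=(x(0),x(T))$ and $\Gamma_1x=(-y(0),y(T))$. Let $\Lag$ be the set of Lagrangian subspaces of $\C^N\oplus\C^N$, that is, of $N$-dimensional spaces of pairs $(w,u)$ on which $\ip wu$ is real. The self-adjoint boundary conditions are
\begin{equation}\label{BC}
(\Gamma_1x,\Gamma_0x)\in\Lambda,\qquad \Lambda\in\Lag .
\end{equation}
Each $\Lambda$ has a unique representation
\begin{equation}\label{AV}
\Lambda=\{(Au+v,u):u\in V,\ v\in V^\perp\},
\end{equation}
where $V\subset\C^N$ is a subspace and $A$ is Hermitian on $V$. The Dirichlet condition $\Lambda_D$ corresponds to $V=\{0\}$. The eigenvalues of \eqref{SL}, \eqref{BC}, repeated by multiplicity, form a sequence $\lambda_1(\Lambda)\le\lambda_2(\Lambda)\le\cdots$ tending to $+\infty$. By convention $\lambda_j=-\infty$ when $j\le0$.

The discontinuities of $\lambda_j$ on $\Lag$ were described by Kong, Wu and Zettl \cite{KWZ} for $n=1$, and by Hu, Liu, Wu and Zhu \cite{HLWZ1} for $n\ge2$. In Theorem 1.1 of \cite{HLWZ2}, the latter authors proved that
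\begin{equation}\label{oldjump}
\lim_{s\to0^\pm}\lambda_j(\Lambda_s)=\lambda_{j-k_\pm}(\Lambda_0),
\end{equation}
where $k_\pm$ are one-sided Maslov indices of the path $\Lambda_s$ relative to $\Lambda_D$. They assume that $P,Q\in H^1$, that $R,D$ are continuous, and that $\dim(\Lambda_s\cap\Lambda_D)$ is constant on each side of $0$. Since then, Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} have expressed the spectral shift between extensions of a fixed semibounded operator with finite defect numbers through the Duistermaat index. Hu, Portaluri and Wu \cite{HPW} have proved spectral flow formulas for families with varying domains. These results count eigenvalues. Our aim is to determine also how far and how fast they move.

Call a family of equations \eqref{SL}, indexed by $s\in[0,1]$, \emph{weakly continuous} if the four coefficients in \eqref{L1} are bounded in $L^1$ and their integrals over $[0,t]$ are continuous in $(s,t)$. Continuity in the weak topology of $L^1$ suffices. For a fixed equation, define the positive continuous function
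$$
\rho(\lambda)=\min\Big\{\frac{2\|x\|^2}{|\Gamma_0x|^2+|\Gamma_1x|^2}:\ x\neq0\text{ solves }\eqref{SL}\Big\},\qquad\lambda\in\R .
$$
The Maslov index $\mu$ and the length of a path in $\Lag$ are recalled in Section 2.

\begin{thm}\label{thm:jump}
Let $\Lambda_s$, $s\in[0,1]$, be any continuous path in $\Lag$, and put $k(s)=\mu(\Lambda_D,\Lambda_\tau,\tau\in[0,s])$. Given a weakly continuous family of equations, let $\lambda_j(s)$ be the $j$-th eigenvalue of the $s$-th equation with boundary condition $\Lambda_s$.

(1) For every $j\in\Z$, the map $s\mapsto\lambda_{j+k(s)}(s)$ is continuous from $[0,1]$ to $[-\infty,\infty)$.

(2) If the equation does not depend on $s$, then for every $j\in\Z$,
\begin{equation}\label{length}
\Big|\int_{\lambda_j(0)}^{\lambda_{j+k(1)}(1)}\rho(\lambda)\,d\lambda\Big|\le \operatorname{Length}(\Lambda_s,\ s\in[0,1]).
\end{equation}
For each equation, $\rho$ is the largest continuous function for which \eqref{length} holds for all paths and all $j$.
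\end{thm}

By (1), $\lambda_j(s)\to\lambda_{j-k}(s_0)$ along any sequence $s\to s_0$ on which $k(s)-k(s_0)=k$. This contains \eqref{oldjump}, and the singular points may now accumulate. For a fixed equation, (1) is closely related to the counting formula of \cite{BCLS}. The additions here are the weak variation of the coefficients and the sharp inequality \eqref{length}.

We turn to the rate at which the first $k_\pm$ eigenvalues in \eqref{oldjump} diverge. Such rates are known for quantum graph Laplacians with large $\delta$ couplings \cite{KL} and with shrinking edges \cite{BBKR}. We look for one formula valid on the whole of $\Lag$. For a positive definite $N\times N$ matrix $G$ and $\Lambda$ as in \eqref{AV}, let
$$
\alpha_j(\Lambda)=\max_{E\subset V,\ \dim E=j}\ \min_{0\ne u\in E}\frac{A[u]}{G[u]},
$$
with $\alpha_j=-\infty$ if $j>\dim V$. Write $t_\pm=\max\{\pm t,0\}$.

\begin{defi}
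Let $p>0$. Equation \eqref{SL} obeys the \emph{escape law} $(p,G)$ if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$
\big|\,(\lambda_j(\Lambda)_-)^{1/p}-\alpha_j(\Lambda)_+\big|\le\varepsilon\,\alpha_j(\Lambda)_++C_\varepsilon
\qquad\text{for all }\Lambda\in\Lag,\ j\ge1 .
$$
\end{defi}

In other words, each escaping eigenvalue satisfies $\lambda_j\sim-\alpha_j^{\,p}$, however the boundary condition degenerates and whatever the other eigenvalues do.

For an endpoint $e\in\{0,T\}$, put $a_e(t)=a(|e-t|)$, $D_e(t)=D(|e-t|)$ and $\sigma_e(t)=\int_0^t\tr a_e$. Given positive definite $n\times n$ matrices $G_0,G_T$ and $\kappa>0$, let $\Phi_{e,\kappa}$ solve $\dot\Phi=-\kappa a_eG_e\Phi$, $\Phi(0)=I$. We introduce the \emph{matching condition}
\begin{equation}\label{match}
\int_0^t(D_e-G_ea_eG_e)=o(\sigma_e(t))\quad\text{as }t\to0^+,\qquad e=0,T,
\end{equation}
and the \emph{damping condition}
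\begin{equation}\label{damp}
\Phi_{e,\kappa}(t)\to0\quad\text{as }\kappa\,\sigma_e(t)\to\infty,\qquad e=0,T .
\end{equation}
In \eqref{damp}, both $\kappa>0$ and $t\in(0,T]$ may vary. This condition involves only $P$, $G_0$ and $G_T$. The next theorem is our main result.

\begin{thm}\label{thm:law}
(1) If the escape law $(2,G)$ holds, then $G$ is block diagonal, $G=G_0\oplus G_T$, and \eqref{match} holds.

(2) Fix $P,Q,R$ and $G=G_0\oplus G_T$. The escape law $(2,G)$ holds for every weight $D$ satisfying \eqref{match} if and only if \eqref{damp} holds.

(3) Suppose that, for each endpoint $e$, either $|P||P^{-1}|$ is essentially bounded near $e$, or $\sigma_e(t)^{-1}\int_0^ta_e$ has a positive definite limit as $t\to0^+$. Then \eqref{damp} holds for all $G_0,G_T$. Hence the escape law $(2,G_0\oplus G_T)$ is equivalent to \eqref{match}.
\end{thm}

By Lemma \ref{lem:law}, an escape law amounts to an asymptotic formula for the Weyl matrix. For matrix Schr\"odinger operators, such formulas go back to Atkinson; see Clark and Gesztesy \cite{CG}. For $n=1$, damping is automatic. In that case the description of the Weyl function by endpoint means is due to Kac \cite{Kac}, and its converse to Kasahara \cite{Kas} and Bennewitz \cite{Ben}. Eckhardt, Kostenko and Teschl \cite{EKT} extended it to $2\times2$ canonical systems. We borrow the idea of rescaling at the endpoint from \cite{Kas,Ben,EKT}.

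The scalar converse rests on the Krein--de Branges uniqueness theorem, which fails for systems: all half-line equations with $Q=R=0$, $P$ bounded and $D=P^{-1}$ have the same Weyl matrix. We replace it by an argument with the determinant of one block of the transfer matrix. Moreover, the scalar criterion itself is false for systems. Example \ref{exa} gives a coefficient $P$ and two weights with asymptotically equal, well conditioned means, only one of which obeys the law $(2,I)$.

Theorem \ref{thm:law} covers all equations considered in \cite{HLWZ2}, and it refines \eqref{oldjump} as follows. If $\Lambda_s$ is differentiable at $0$, its crossing form is $w\mapsto\ip{\dot u_0}{w}$. Here $(w,0)\in\Lambda_0\cap\Lambda_D$, and $(w_s,u_s)\in\Lambda_s$ is a section through $(w,0)$ that is differentiable at $0$.

\begin{cor}\label{cor:path}
Suppose that $\frac1t\int_0^ta_e\to\bar a_e>0$ and $\frac1t\int_0^tD_e\to\bar d_e>0$ as $t\to0^+$, for $e=0,T$. Let $G_e$ be the positive definite solution of $G_e\bar a_eG_e=\bar d_e$. Then the escape law $(2,G)$ holds with $G=G_0\oplus G_T$. Further, let $\Lambda_s$ be a continuous path and $k_+=\mu(\Lambda_D,\Lambda_s,s\in[0,\epsilon])$, with $\epsilon>0$ small.

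(1) If $\Lambda_s$ is real analytic at $0$, there are integers $m_j\ge1$ and numbers $\gamma_j>0$ such that
$$
\lambda_j(\Lambda_s)=-\frac{1+o(1)}{\gamma_j^2\,s^{2m_j}}\quad\text{as }s\to0^+,\qquad1\le j\le k_+ .
$$

(2) If $\Lambda_s$ is differentiable at $0$ with nondegenerate crossing form, the same formula holds with $m_j=1$. In this case $\gamma_1\le\dots\le\gamma_{k_+}$ are the positive eigenvalues of the crossing form relative to the form $G^{-1}[w]$.
\end{cor}

Our last result gives the whole range of exponents.

\begin{thm}\label{thm:range}
(1) No equation satisfying \eqref{L1} obeys an escape law with $p\le1$.

(2) Let $\beta_1,\beta_2>0$. Suppose that $t^{-\beta_1}\int_0^ta_e\to\bar a_e>0$ and $t^{-\beta_2}\int_0^tD_e\to\bar d_e>0$ as $t\to0^+$, for $e=0,T$. Put $p=1+\beta_2/\beta_1$ and $\nu=1/p$. Then the escape law $(p,G_0\oplus G_T)$ holds with
$$
G_e=C_\nu\,\bar a_e^{-1/2}\big(\bar a_e^{1/2}\bar d_e\bar a_e^{1/2}\big)^{\nu}\bar a_e^{-1/2},\qquad
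C_\nu=\big(\nu(1-\nu)\big)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)} .
$$
In particular, every $p>1$ occurs.
\end{thm}

The constant $C_\nu$ is that of Kac's scalar formula \cite{Kac}. For $p\ne2$ we do not prove a converse.

Section 2 collects the facts we need on the Maslov index and the Weyl matrix. Theorem \ref{thm:jump} is proved in Section 3, Theorem \ref{thm:law} and Corollary \ref{cor:path} in Section 4, and Theorem \ref{thm:range} in Section 5.

\section{Maslov index and the Weyl matrix}

For $\Lambda\in\Lag$, define the unitary matrix $\U(\Lambda)$ by
$$
\U(\Lambda)(w-iu)=w+iu,\qquad(w,u)\in\Lambda .
$$
As in Section 2 of \cite{HLWZ2}, this identifies $\Lag$ with $\mathbf U(N)$, and $\dim(\Lambda\cap\Lambda')=\dim\ker(\U(\Lambda)\U(\Lambda')^{-1}-I)$. In terms of \eqref{AV}, $\U(\Lambda)=(A+i)(A-i)^{-1}\oplus I_{V^\perp}$. Thus $\U(\Lambda_D)=I$, and an eigenvalue $\cot(\theta/2)$ of $A$ corresponds to the eigenvalue $e^{i\theta}$ of $\U(\Lambda)$.

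The \emph{length} of a path $\Lambda_s$ is that of $\U(\Lambda_s)$ in the operator norm. If the eigenvalues of $\U(\Lambda_s)$ are $e^{i\theta_j(s)}$, with $\theta_j$ continuous, the \emph{Maslov index} is
$$
\mu(\Lambda_D,\Lambda_s,s\in[s_0,s_1])=\sum_{j=1}^N\Big(\Big\lceil\frac{\theta_j(s_1)}{2\pi}\Big\rceil-\Big\lceil\frac{\theta_j(s_0)}{2\pi}\Big\rceil\Big).
$$
This is the convention of \cite{HLWZ2}. Let $U=\U(\Lambda_s)$ be differentiable, and let $(w,u)$ be a differentiable section of $\Lambda_s$. Differentiating $U(w-iu)=w+iu$ and pairing with $w+iu$ gives
\begin{equation}\label{cross}
(-iU^{-1}\dot U)[w-iu]=2\big(\ip{\dot u}w-\ip{\dot w}u\big).
\end{equation}

Let $\Theta$ be a continuous map from an interval or a rectangle to $\mathbf U(N)$. At each point, list all real $\varphi$ for which $e^{i\varphi}$ is an eigenvalue of $\Theta$, with multiplicity, as
$$
\cdots\le\varphi_0\le\varphi_1\le\cdots,\qquad\varphi_{j+N}=\varphi_j+2\pi .
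$$
A shift of the labels by one changes $\varphi_1+\dots+\varphi_N$ by $2\pi$. We fix the labels by requiring this sum to be a continuous argument of $\det\Theta$. Then each $\varphi_j$ is continuous, and the labels may be prescribed at one point. We call the $\varphi_j$ the \emph{angles} of $\Theta$.

\begin{lem}\label{lem:angles}
Let $\varphi_j(s)$ be the angles of a continuous path $\Theta(s)$, and let $s_0<s_1$.

(1) If $\Theta(s)=\U(\Lambda_s)$ and $\varphi_0(0)\le0<\varphi_1(0)$, then $\varphi_j(s)>0$ if and only if $j+k(s)\ge1$.

(2) If $\Theta$ is real analytic and $-i\Theta^{-1}\dot\Theta\le-gI$ with $g$ continuous, then $\varphi_j(s_0)-\varphi_j(s_1)\ge\int_{s_0}^{s_1}g$.

(3) $|\varphi_j(s_1)-\varphi_j(s_0)|$ is at most the length of $\Theta$ on $[s_0,s_1]$.
\end{lem}

\begin{proof}
(1) Choose $m$ with $\varphi_{-m}(s)\le0<\varphi_{1-m}(s)$. The sum of $\lceil\varphi_j(s)/2\pi\rceil$ over $1-m\le j\le N-m$ is $N$. So the sum over $1\le j\le N$ is $N+m$, and $k(s)=m$.

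(2) By Rellich's theorem \cite[Chapter II]{Kato}, applied to a local logarithm of $\Theta$, the function $\varphi_j$ is piecewise analytic. Its derivative is $(-i\Theta^{-1}\dot\Theta)[v]$ for a unit eigenvector $v$.

(3) The same formula proves the claim for geodesics $\Theta_0e^{isB}$, and hence for geodesic polygons. A sufficiently fine polygon inscribed in $\Theta$ has the same increment of $\arg\det$ as $\Theta$, and so the same angles at the ends. Its length tends to that of $\Theta$ as the mesh tends to zero.
\end{proof}

The next estimate is classical; compare \cite{Opial}.

\begin{lem}\label{lem:aver}
Let $\dot\psi=B\psi$ and $\dot\psi_1=B_1\psi_1$ on $[0,h]$, with $\psi(0)=\psi_1(0)$, $\int_0^h|B|\le L$ and $\int_0^h|B_1|\le L$. Put $E(t)=\int_0^t(B-B_1)$. Then
$$
\sup|\psi-\psi_1|\le(1+L)e^{2L}\,|\psi(0)|\,\sup|E| .
$$
\end{lem}

\begin{proof}
Integration by parts gives $\psi-\psi_1=\int_0^tB(\psi-\psi_1)+E\psi_1-\int_0^tEB_1\psi_1$. Apply Gronwall's inequality.
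\end{proof}

We now set up the index form under assumption \eqref{L1}. For $\kappa\ge0$, let
$$
\mathcal E_\kappa[x]=\int_0^TP[\dot x+bx]\,dt+\kappa^2\|x\|^2,\qquad q[x]=\mathcal E_0[x]+\int_0^Tc[x]\,dt .
$$
Let $H$ be the space of absolutely continuous $x$ with $\mathcal E_0[x]<\infty$. For $x\in H$ and $t<t'$,
\begin{equation}\label{equi}
|x(t')-x(t)|\le\Big(\int_t^{t'}|a|\Big)^{1/2}\mathcal E_0[x]^{1/2}+\|x\|_\infty\int_t^{t'}|b| .
\end{equation}

\begin{lem}\label{lem:sup}
For every $\varepsilon>0$ and all sufficiently large $\kappa$, we have $\|x\|_\infty^2\le\varepsilon\mathcal E_\kappa[x]$ on $H$.
\end{lem}

\begin{proof}
Otherwise there are $\kappa_m\to\infty$ and $x_m$ with $\|x_m\|_\infty=1$ and $\mathcal E_{\kappa_m}[x_m]\le1/\varepsilon$. By \eqref{equi}, a subsequence converges uniformly. Its limit satisfies $\|x\|_\infty=1$ and $\|x\|=0$, which is impossible because $D>0$ almost everywhere.
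\end{proof}

The function $|P|^{-1}\le|a|$ is positive and integrable. Define a cutoff $\chi$ by $\chi(0)=\chi(T)=1$, $\chi(T/2)=0$, and the requirement that $\dot\chi$ be a constant multiple of $|P|^{-1}$ on each half of $[0,T]$. Then $0\le\chi<1$ on $(0,T)$ and $\int\dot\chi^2|P|<\infty$. Hence $\chi H\subset H$ and
\begin{equation}\label{cut}
\mathcal E_\kappa[\chi x]^{1/2}\le\mathcal E_\kappa[x]^{1/2}+C\|x\|_\infty ,
\end{equation}
with $C$ independent of $\kappa$. Multiplying solutions of $\dot x+bx=0$ on the two halves by $\chi$ shows that $\Gamma_0:H\to\C^N$ is onto.

The index form is $I_\Lambda[x]=q[x]-A[\Gamma_0x]$ on $H_\Lambda=\{x\in H:\Gamma_0x\in V\}$. By Lemma \ref{lem:sup} and \eqref{equi}, it is closed and bounded below with respect to $\|\cdot\|$, and its domain embeds compactly. Integration by parts shows that its eigenfunctions are the solutions of \eqref{Ham}, \eqref{BC}. To justify this for a weak eigenfunction $x$, take a solution $\tilde y$ of the second equation of \eqref{Ham}. Since $a>0$, one can choose $\tilde y(0)$ so that $\dot\xi+b\xi=a(y-\tilde y)$ has a solution with $\Gamma_0\xi=0$. Testing with $\xi$ gives $\int a[y-\tilde y]=0$, so $y=\tilde y$. Thus the $\lambda_j(\Lambda)$ are the min-max values of $I_\Lambda$.

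For $\lambda<\lambda_1(\Lambda_D)$, the \emph{Weyl matrix} is defined by $\Gamma_1x=M(\lambda)\Gamma_0x$ for all solutions $x$ of \eqref{SL}. These solutions are orthogonal to $H_{\Lambda_D}$ for the form $q-\lambda\|\cdot\|^2$, which is positive on $H_{\Lambda_D}$. Consequently
\begin{equation}\label{Mmin}
M(\lambda)[u]=\min\{q[x]-\lambda\|x\|^2:x\in H,\ \Gamma_0x=u\}.
\end{equation}
The same decomposition gives the usual counting principle (compare \cite{DM,BCLS}):
\begin{equation}\label{count}
\lambda_j(\Lambda)<\lambda\iff\text{the form }A-M(\lambda)\text{ is positive definite on a $j$-dimensional subspace of }V .
\end{equation}
By Lemma \ref{lem:sup}, the least eigenvalue of $M(\lambda)$ tends to $+\infty$ as $\lambda\to-\infty$.

\begin{lem}\label{lem:law}
The escape law $(p,G)$ holds if and only if $|\lambda|^{-1/p}M(\lambda)\to G$ as $\lambda\to-\infty$.
\end{lem}

\begin{proof}
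Assume the convergence. Given $\varepsilon\in(0,1)$, choose $K>0$ with $-K^p<\lambda_1(\Lambda_D)$ and
$$
(1-\varepsilon)\kappa G\le M(-\kappa^p)\le(1+\varepsilon)\kappa G\qquad\text{for }\kappa\ge K.
$$
Put $\kappa_j=(\lambda_j(\Lambda)_-)^{1/p}$. For $\kappa\ge K$, \eqref{count} gives
$$
\alpha_j>(1+\varepsilon)\kappa\ \Longrightarrow\ \kappa_j>\kappa\ \Longrightarrow\ \alpha_j>(1-\varepsilon)\kappa .
$$
Therefore $(1+\varepsilon)^{-1}(\alpha_j)_+-K\le\kappa_j\le(1-\varepsilon)^{-1}(\alpha_j)_++K$ for all $\Lambda$ and $j$. This is the law.

Conversely, fix $u\ne0$. For $\lambda<\lambda_1(\Lambda_D)$, take $V=\C u$ and $A[u]=M(\lambda)[u]$. Then $\lambda_1(\Lambda)=\lambda$ by \eqref{Mmin}, while $\alpha_1(\Lambda)=M(\lambda)[u]/G[u]\to\infty$ as $\lambda\to-\infty$. The law gives $|\lambda|^{-1/p}M(\lambda)[u]\to G[u]$, and polarization finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:jump}}

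We follow the angles of a unitary matrix as $\lambda$ varies, in the manner of Atkinson \cite[Chapter 10]{Atk}. For real $\lambda$, the pairs $(\Gamma_1x,\Gamma_0x)$, where $x$ solves the $s$-th equation, form a Lagrangian subspace $\mathcal C_s(\lambda)$. Put
$$
W(s,\lambda)=\U(\mathcal C_s(\lambda)),\qquad W(s,-\infty)=I .
$$
For a fixed equation with regular coefficients, the convergence $\mathcal C(\lambda)\to\Lambda_D$ was proved in \cite{HLWZ2}. We need it uniformly in $s$.

\begin{lem}\label{lem:W}
$W$ is continuous on $[0,1]\times[-\infty,\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:aver}, the fundamental matrix of \eqref{Ham} is continuous in $(s,\lambda)$, uniformly in $t$. This settles finite $\lambda$.

Fix $s_0$ and $K>0$. By Lemma \ref{lem:sup}, there is $\lambda_*$ such that, for $s=s_0$,
\begin{equation}\label{pos}
q[x]-\lambda_*\|x\|^2>K|\Gamma_0x|^2,\qquad0\ne x\in H .
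\end{equation}
Let $(X,Y)$ be the matrix solution of \eqref{Ham} at $\lambda_*$ with $X(0)=I$ and $Y(0)=-KI$. Suppose $X(t_0)v=0$ with $v\neq0$. The function equal to $Xv$ on $[0,t_0]$ and to $0$ afterwards then gives equality in \eqref{pos}, which is impossible. So $X$ is invertible on $[0,T]$, and $S=YX^{-1}$ is Hermitian. Taking $x=Xv$ in \eqref{pos} gives $S(T)>KI$.

The invertibility of $X$ and the inequality $S(T)>KI$ persist for $s$ near $s_0$. For such $s$, the Riccati equation $\dot S=b^*S+Sb-SaS+c-\lambda_*D$ yields
$$
q[x]-\lambda_*\|x\|^2=\int_0^TP[\dot x+bx-aSx]\,dt+S(T)[x(T)]+K|x(0)|^2
$$
for all $x$ in the space $H$ of the $s$-th equation. The right side is at least $K|\Gamma_0x|^2$ and vanishes only for $x=0$. Hence $\lambda_*$ lies below the Dirichlet spectrum, and $M(\lambda)\ge KI$ for all $\lambda\le\lambda_*$ by \eqref{Mmin}. Since $W-I=2i(M-i)^{-1}$, we get $|W(s,\lambda)-I|\le2/K$ for these $s$ and $\lambda$.
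\end{proof}

\begin{lem}\label{lem:mono}
For a fixed equation, the least eigenvalue of $-iW^{-1}\partial_\lambda W$ is $\rho(\lambda)$.
\end{lem}

\begin{proof}
Let $(x,y)$ solve \eqref{Ham} with initial data independent of $\lambda$. Then
$$
\frac d{dt}\big(\ip{\partial_\lambda x}y-\ip{\partial_\lambda y}x\big)=D[x].
$$
Integrating and using \eqref{cross}, we find $(-iW^{-1}\partial_\lambda W)[v]=2\|x\|^2$ for $v=\Gamma_1x-i\Gamma_0x$. These vectors fill $\C^N$, and $|v|^2=|\Gamma_0x|^2+|\Gamma_1x|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $\varphi_j(s,\lambda)$ be the angles of $\Theta(s,\lambda)=\U(\Lambda_s)W(s,\lambda)^{-1}$ on $[0,1]\times[-\infty,\infty)$. Label them so that $\varphi_0(0,-\infty)\le0<\varphi_1(0,-\infty)$. The matrix $-i\Theta^{-1}\partial_\lambda\Theta$ is unitarily equivalent to $iW^{-1}\partial_\lambda W$. By Lemmas \ref{lem:angles}(2) and \ref{lem:mono},
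\begin{equation}\label{decr}
\varphi_j(s,\lambda)-\varphi_j(s,\lambda')\ge\int_\lambda^{\lambda'}\rho>0,\qquad-\infty\le\lambda<\lambda'<\infty,
\end{equation}
where $\rho$ belongs to the $s$-th equation.

The multiplicity of $\lambda\in\R$ as an eigenvalue is $\dim(\Lambda_s\cap\mathcal C_s(\lambda))$, which is the number of $j$ with $\varphi_j(s,\lambda)=0$. By \eqref{decr}, $\varphi_j(s,\cdot)$ has at most one real zero. It has none unless $\varphi_j(s,-\infty)>0$, that is, unless $j+k(s)\ge1$. As there are infinitely many eigenvalues, zeros occur for arbitrarily large $j$. Since $\varphi_j\le\varphi_{j+1}$, they occur for all $j\ge1-k(s)$ and are nondecreasing in $j$. It follows that
$$
\ell_j(s):=\inf\{\lambda\in\R:\varphi_j(s,\lambda)\le0\}=\lambda_{j+k(s)}(s),\qquad j\in\Z .
$$
For real $\lambda$, the conditions $\ell_j(s)<\lambda$ and $\ell_j(s)>\lambda$ are equivalent to $\varphi_j(s,\lambda)<0$ and $\varphi_j(s,\lambda)>0$, respectively. Both are open in $s$. This proves (1).

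For (2), we may assume by symmetry that $\ell_j(0)<\ell_j(1)$. Then $\varphi_j(1,\ell_j(1))=0$ and $\varphi_j(0,\ell_j(0))\le0$. By \eqref{decr} and Lemma \ref{lem:angles}(3),
$$
\int_{\ell_j(0)}^{\ell_j(1)}\rho\le\varphi_j(1,\ell_j(0))-\varphi_j(0,\ell_j(0))\le\operatorname{Length}(\Lambda_s,\ s\in[0,1]).
$$

To see that $\rho$ is optimal, fix $\lambda_*\in\R$. Consider the path $\U(\Lambda_s)=e^{is}W(\lambda_*)$, $s\in[0,\epsilon]$, which has length $\epsilon$. Let $j$ be the largest index with $\varphi_j(0,\lambda_*)=0$. By first order perturbation theory and Lemma \ref{lem:mono},
$$
\varphi_j(s,\lambda)=s+\varphi_j(0,\lambda)=s-(\rho(\lambda_*)+o(1))(\lambda-\lambda_*)\quad\text{as }\lambda\to\lambda_*^+ .
$$
Hence $\ell_j(\epsilon)-\ell_j(0)\sim\epsilon/\rho(\lambda_*)$ as $\epsilon\to0$. A continuous function that can replace $\rho$ in \eqref{length} is therefore at most $\rho(\lambda_*)$ at $\lambda_*$.
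\end{proof}

\begin{rem}
By variation of constants, a solution of \eqref{Ham} differs from a solution with $\lambda=0$ by $O(|\lambda|\,\|x\|)$, uniformly on $[0,T]$. All norms on the space of the latter solutions are equivalent. So $|\Gamma_0x|+|\Gamma_1x|\le C(1+|\lambda|)\|x\|$, and $(1+\lambda^2)\rho(\lambda)$ has a positive lower bound. Thus \eqref{length} implies
$$
|\arctan\lambda_{j+k(1)}(\Lambda_1)-\arctan\lambda_j(\Lambda_0)|\le C\operatorname{Length}(\Lambda_s,\ s\in[0,1]),
$$
with $C$ independent of $j$ and of the path.
\end{rem}

\section{Proof of Theorem \ref{thm:law}}

We first separate the two endpoints. For $\kappa\in\C$, consider on $[0,T/2]$ the system
\begin{equation}\label{wave}
\dot x=-\kappa a\eta-bx,\qquad\dot\eta=-\kappa Dx+b^*\eta .
\end{equation}
It arises from \eqref{Ham} with $c=0$, $\lambda=-\kappa^2$ and $y=-\kappa\eta$. Its solutions satisfy
\begin{equation}\label{flux}
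\frac d{dt}\re\ip x\eta=-(\re\kappa)\big(a[\eta]+D[x]\big).
\end{equation}
For $\re\kappa>0$, call a solution with $x(T/2)=0$ a \emph{Weyl solution}. By \eqref{flux}, a Weyl solution with $x(0)=0$ is trivial, and every Weyl solution satisfies
\begin{equation}\label{passive}
\re\ip{x(t)}{\eta(t)}\ge0,\qquad0\le t\le T/2 .
\end{equation}
So the initial data of the Weyl solutions are given by $\eta(0)=Z_0(\kappa)x(0)$, where $Z_0$ is holomorphic in $\re\kappa>0$ and $Z_0+Z_0^*\ge0$. Define $Z_T$ in the same way after the reflection $t\mapsto T-t$.

\begin{lem}\label{lem:loc}
As $\kappa\to+\infty$, uniformly in $u\in\C^N$,
$$
M(-\kappa^2)[u]=(1+o(1))\,\kappa\,\big(Z_0(\kappa)\oplus Z_T(\kappa)\big)[u].
$$
\end{lem}

\begin{proof}
Integration by parts shows that $\kappa(Z_0\oplus Z_T)[u]$ is the minimum of $\mathcal E_\kappa[x]$ subject to $\Gamma_0x=u$ and $x(T/2)=0$. By Lemma \ref{lem:sup} and \eqref{cut}, uniformly on $H$,
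$$
q[x]+\kappa^2\|x\|^2=(1+o(1))\mathcal E_\kappa[x],\qquad\mathcal E_\kappa[\chi x]\le(1+o(1))\mathcal E_\kappa[x].
$$
Since $\Gamma_0(\chi x)=\Gamma_0x$ and $\chi(T/2)=0$, the lemma follows from \eqref{Mmin}.
\end{proof}

By Lemmas \ref{lem:law} and \ref{lem:loc}, the law $(2,G)$ holds exactly when $G=G_0\oplus G_T$ and $Z_e(\kappa)\to G_e$ as $\kappa\to+\infty$, for $e=0,T$. By reflection, it is enough to study $e=0$, and we drop this subscript from $Z_0$, $\sigma_0$ and $\Phi_{0,\kappa}$.

The substitution $(x,\eta)\mapsto(G_0^{1/2}x,G_0^{-1/2}\eta)$ replaces $a$, $D$ and $Z$ by
$$
G_0^{1/2}aG_0^{1/2},\qquad G_0^{-1/2}DG_0^{-1/2},\qquad G_0^{-1/2}ZG_0^{-1/2}.
$$
It conjugates $b$ and $\Phi_\kappa$ by $G_0^{1/2}$, and it replaces $\sigma$ by a comparable function. So we may assume that $G_0=I$. Then $|\Phi_\kappa(t)|$ is nonincreasing in $t$.

Put
$$
f=\frac{x+\eta}2,\quad r=\frac{x-\eta}2,\qquad\Sigma=\frac{D+a}2,\quad\Delta=\frac{D-a}2 .
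$$
Then $\re\ip x\eta=|f|^2-|r|^2$, the matching condition reads $\int_0^t\Delta=o(\sigma(t))$, and \eqref{wave} becomes
\begin{equation}\label{fr}
\frac d{dt}\begin{bmatrix}f\\r\end{bmatrix}
=\left(\kappa\begin{bmatrix}-\Sigma&-\Delta\\ \Delta&\Sigma\end{bmatrix}+B\right)\begin{bmatrix}f\\r\end{bmatrix}.
\end{equation}
Here $B$ does not depend on $\kappa$ and $|B|=|b|$. The block matrix has norm $\max\{|a|,|D|\}$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
After these reductions, (1) is Proposition \ref{prop:nec}, (2) follows from Propositions \ref{prop:suf} and \ref{prop:sharp}, and (3) follows from Proposition \ref{prop:damp}.
\end{proof}

\begin{prop}\label{prop:nec}
If $Z(\kappa)\to I$ as $\kappa\to+\infty$, then $\int_0^t\Delta=o(\sigma(t))$ as $t\to0^+$.
\end{prop}

\begin{proof}
Take any sequence $t_m\to0^+$, and put $\tau_m=\int_0^{t_m}\tr(a+D)$. Let $F^{(m)}(z)$ be the fundamental matrix of \eqref{fr} at time $t_m$ for $\kappa=z/\tau_m$. It is entire in $z$, and both it and its inverse have norm at most $Ce^{|z|}$. Along a subsequence, $F^{(m)}$ converges locally uniformly to an everywhere invertible entire function $F$ of exponential type.

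Let $F_1$ and $F_2$ be the upper left and lower left $n\times n$ blocks of $F$. For $z=0$, the fundamental matrix tends to the identity uniformly on $[0,t_m]$. Hence, by variation of constants,
\begin{equation}\label{F0}
F_1(0)=I,\qquad\tr F_1'(0)=-\lim\frac1{\tau_m}\int_0^{t_m}\tr\Sigma=-\frac12,\qquad F_2'(0)=\lim\frac1{\tau_m}\int_0^{t_m}\Delta .
\end{equation}

We claim that $F_1(z)$ is invertible for all $z\in\C$. First let $\re z\le0$. Applying \eqref{flux} to the solutions with $r(0)=0$ gives
\begin{equation}\label{Jineq}
F_1(z)^*F_1(z)\ge I+F_2(z)^*F_2(z),\qquad\text{with equality if }\re z=0 .
\end{equation}
This proves the claim in the closed left half-plane.

On $\re z>0$, the functions $(I-Z(z/\tau_m))(I+Z(z/\tau_m))^{-1}$ are holomorphic contractions, and they tend to $0$ for real $z>0$. By Vitali's theorem, $Z(z/\tau_m)\to I$ on the whole half-plane. So the Weyl solution with $\kappa=z/\tau_m$ and $x(0)=u$ satisfies $(f(0),r(0))\to(u,0)$. Passing to the limit in \eqref{passive} at $t=t_m$, we obtain $|F_2(z)u|\le|F_1(z)u|$. If $F_1(z)u=0$, then $F(z)(u,0)=0$, and hence $u=0$. The claim is proved.

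Thus $\det F_1$ is an entire function of exponential type without zeros. By Hadamard's theorem and \eqref{F0}, $\det F_1(z)=e^{-z/2}$. On the imaginary axis, \eqref{Jineq} now gives
$$
\det\big(I+F_2^*F_2\big)=|\det F_1|^2=1 .
$$
Therefore $F_2$ vanishes there, and $F_2'(0)=0$.

Since the sequence $t_m$ was arbitrary, \eqref{F0} shows that $\int_0^t\Delta=o\big(\int_0^t\tr(a+D)\big)$. Taking traces gives $\int_0^t\tr D\sim\sigma(t)$, and the proposition follows.
\end{proof}

\begin{prop}\label{prop:suf}
If \eqref{match} and \eqref{damp} hold at $e=0$, then $Z(\kappa)\to I$ as $\kappa\to+\infty$.
\end{prop}

\begin{proof}
Fix $L>0$. For large $\kappa$, define $h$ by $\kappa\sigma(h)=L$, so that $h\to0$ as $\kappa\to\infty$. By \eqref{match},
$$
\kappa\int_0^h\tr D=L+o(1),\qquad\sup_{t\le h}\kappa\Big|\int_0^t\Delta\Big|\to0 .
$$
Also $\int_0^h|b|\to0$ and $\Sigma=a+\Delta$. Compare \eqref{fr} with the system $\dot f=-\kappa af$, $\dot r=\kappa ar$ by Lemma \ref{lem:aver}. Uniformly over initial data $(f(0),r(0))$ of norm one, we get
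$$
f(h)=\Phi_\kappa(h)f(0)+o(1),\qquad r(h)=(\Phi_\kappa(h)^*)^{-1}r(0)+o(1).
$$
For a Weyl solution, $|r(h)|\le|f(h)|$ by \eqref{passive}. Hence $|r(0)|\le|\Phi_\kappa(h)|^2+o(1)$.

Let $\kappa\to\infty$ and then $L\to\infty$. By \eqref{damp}, $r(0)\to0$ uniformly over normalized Weyl solutions. That is, $|u-Z(\kappa)u|\le o(1)(|u|+|Z(\kappa)u|)$ uniformly in $u$, and so $Z(\kappa)\to I$.
\end{proof}

\begin{prop}\label{prop:sharp}
Suppose that \eqref{damp} fails at $e=0$. Then there is a scalar function $0\le g\in L^1(0,T/2)$ with $\int_0^tg=o(\sigma(t))$ such that $Z(\kappa)\not\to I$ for the weight $D=a+gI$.
\end{prop}

Extended by $G_TaG_T$ on $(T/2,T]$, this weight satisfies \eqref{match} at both endpoints.

\begin{proof}
There are $\delta>0$, $\kappa_m>0$ and $t_m$ such that $\kappa_m\sigma(t_m)\to\infty$ and $|\Phi_{\kappa_m}(t_m)|\ge\delta$. Necessarily $\kappa_m\to\infty$. Since $|\Phi_\kappa|$ is nonincreasing, we may decrease $t_m$ so that $t_m\to0$ while both properties are kept. After passing to a subsequence, we have
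$$
t_0:=T/2>t_1>t_2>\cdots,\qquad\kappa_{m+1}\ge(m+1)\kappa_m\quad(m\ge1).
$$
Choose $t_m'\in(t_m,t_{m-1})$ with $\kappa_m\int_{t_m}^{t_m'}|a|\le1/m$. Let $g$ be constant on each $[t_m,t_m']$, with integral $2/\kappa_m$ there, and zero elsewhere. For $t_m\le t<t_{m-1}$, we have $\int_0^tg\le4/\kappa_m=o(\sigma(t_m))$. Hence $\int_0^tg=o(\sigma(t))$. Moreover,
$$
\varepsilon_m:=\int_0^{t_m}(\kappa_mg+|b|)\to0 .
$$

Suppose that $Z(\kappa_m)\to I$. Take unit vectors $u_m$ with $|\Phi_{\kappa_m}(t_m)u_m|\ge\delta$, and consider the Weyl solutions with $\kappa=\kappa_m$ and $x(0)=u_m$. Then $\eta(0)=u_m+o(1)$ and $f(0)=u_m+o(1)$. Since $|r|\le|f|$, equation \eqref{fr} gives
$$
|\dot f+\kappa_maf|\le2(\kappa_mg+|b|)|f| .
$$
The forward propagators of $\dot f=-\kappa_maf$ are contractions. So $f$, and with it $r$, $x$ and $\eta$, is bounded on $[0,t_m]$ uniformly in $m$, and $f(t_m)=\Phi_{\kappa_m}(t_m)f(0)+O(\varepsilon_m)$. Along a subsequence, $(x(t_m),\eta(t_m))\to(x_*,\eta_*)$, where
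\begin{equation}\label{nonzero}
|x_*+\eta_*|\ge2\delta .
\end{equation}
From \eqref{wave} with $D=a+gI$ we also have
$$
\frac d{dt}\big(|x|^2-|\eta|^2\big)=2\re\big(\kappa_mg\ip x\eta-\ip{bx}x-\ip{b^*\eta}\eta\big).
$$
The integral of the right side over $[0,t_m]$ is $O(\varepsilon_m)$. Therefore $|x_*|=|\eta_*|$.

On $[t_m,t_m']$, compare \eqref{wave} with $\dot x=0$, $\dot\eta=-\kappa_mgx$. Lemma \ref{lem:aver} gives $(x(t_m'),\eta(t_m'))\to(x_*,\eta_*-2x_*)$. By \eqref{passive},
$$
2|x_*|^2\le\re\ip{x_*}{\eta_*}\le|x_*|^2 .
$$
Thus $x_*=\eta_*=0$, which contradicts \eqref{nonzero}.
\end{proof}

\begin{prop}\label{prop:damp}
Either hypothesis of Theorem \ref{thm:law}(3) at $e=0$ implies \eqref{damp} at $e=0$.
\end{prop}

\begin{proof}
Both hypotheses are preserved by the reduction to $G_0=I$. The least eigenvalue of $a$ is $|P|^{-1}$, so $|\Phi_\kappa(t)|\le\exp(-\kappa\int_0^t|P|^{-1})$. Under the first hypothesis, $\sigma(t)\le C\int_0^t|P|^{-1}$ on $[0,T]$, and \eqref{damp} follows.

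Under the second, let $\bar a>0$ be the limit. Fix $L$ and define $h$ by $\kappa\sigma(h)=L$. Comparison of $-\kappa a$ with $-\kappa\dot\sigma\bar a$ in Lemma \ref{lem:aver} gives $\Phi_\kappa(h)\to e^{-L\bar a}$ as $\kappa\to\infty$. As $|\Phi_\kappa|$ is nonincreasing and $L$ is arbitrary, \eqref{damp} follows again.
\end{proof}

The damping condition can fail as soon as $n\ge2$.

\begin{exa}\label{exa}
Let $n=2$, $Q=R=0$, $G=I$ and
$$
P(t)^{-1}=a(t)=v(t)v(t)^*+tI,\qquad v(t)=(\cos\log t,\ \sin\log t)^T .
$$
The eigenvalues of $\frac1t\int_0^ta$ tend to $\frac12(1\pm5^{-1/2})$ as $t\to0^+$, so these means are well conditioned.

Let $\dot\Psi=-vv^*\Psi$ on $(0,\infty)$, with $\Psi(0)=I$. Take the vector solution $\psi$ of this equation for which $\psi(4)$ is a unit vector orthogonal to $v(4)$. On $[4,\infty)$ we have $|\psi|\le1$, and $\xi=\ip\psi v$ satisfies $|\dot\xi+\xi|\le1/t$ and $\xi(4)=0$. Young's inequality gives $\int_4^\infty|\xi|^2\le1/4$. Hence $|\psi(t)|^2=1-2\int_4^t|\xi|^2\ge1/2$, and $\inf_L|\Psi(L)|>0$.

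For $\kappa_m=e^{2\pi m}$, we have $v(t/\kappa_m)=v(t)$. So $\Phi_{\kappa_m}(L/\kappa_m)\to\Psi(L)$ and $\kappa_m\sigma(L/\kappa_m)\to L$ for each fixed $L$. Thus \eqref{damp} fails. Proposition \ref{prop:sharp} provides a weight $D$ with $(\int_0^tD)(\int_0^ta)^{-1}\to I$ for which the law $(2,I)$ is false.

For the weight $D=a$, however, this law is true. Indeed, \eqref{fr} then decouples, and Weyl solutions satisfy $|r(0)|\le|\Phi_\kappa(T/2)|^2|f(0)|$. Since $\Phi_\kappa(T/2)\to0$, we get $Z_0(\kappa)\to I$, and likewise $Z_T(\kappa)\to I$. So the leading asymptotics of the endpoint means do not, in general, decide whether the law holds. For $n>2$, add an identity block.
\end{exa}

\begin{proof}[Proof of Corollary \ref{cor:path}]
The law follows from Theorem \ref{thm:law}(3). Put
$$
\Lambda_s^G=\{(G^{-1/2}w,G^{1/2}u):(w,u)\in\Lambda_s\}.
$$
Let $e^{i\theta_j(s)}$, with $0<\theta_1\le\dots\le\theta_N\le2\pi$, be the eigenvalues of $\U(\Lambda_s^G)$. Then $\alpha_j(\Lambda_s)=\cot(\theta_j(s)/2)$, where $\cot\pi=-\infty$. Using a local branch of the logarithm with $\log1=0$, consider those eigenvalues of $-i\log\U(\Lambda_s^G)$ that vanish at $s=0$.

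In case (1), they are analytic by Rellich's theorem. So the ones that are positive for small $s>0$ have the form $2\gamma_js^{m_j}(1+o(1))$. In case (2), first order perturbation theory and \eqref{cross} show that they equal $2\gamma s+o(s)$, where $\gamma$ runs over the eigenvalues of the crossing form relative to $G^{-1}$.

In both cases, the number $l$ of positive ones is constant for small $s>0$. We have $\alpha_j\sim\gamma_j^{-1}s^{-m_j}$ for $j\le l$, and the other $\alpha_j$ are bounded above. The law gives the stated formula for $j\le l$, and shows that $\lambda_j(\Lambda_s)$ is bounded below for $j>l$. By Theorem \ref{thm:jump}(1), $l=k_+$.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(1) Given $u$, choose $x\in H$ with $\Gamma_0x=u$. Testing \eqref{Mmin} with $\chi^mx$ gives
$$
\limsup_{\lambda\to-\infty}|\lambda|^{-1}M(\lambda)[u]\le\|\chi^mx\|^2 .
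$$
The right side tends to $0$ as $m\to\infty$. Hence $M(\lambda)=o(|\lambda|)$, and Lemma \ref{lem:law} excludes $p\le1$.

(2) By Lemmas \ref{lem:law} and \ref{lem:loc} and by reflection, it suffices to prove that $\kappa^{1-2\nu}Z_0(\kappa)\to G_0$ as $\kappa\to+\infty$. In \eqref{wave}, put
$$
h=\kappa^{-2/(\beta_1+\beta_2)},\qquad t=h\tau,\qquad\zeta=\kappa^{1-2\nu}\eta .
$$
The system becomes
$$
\frac{dx}{d\tau}=-h^{1-\beta_1}a(h\tau)\zeta-hb(h\tau)x,\qquad
\frac{d\zeta}{d\tau}=-h^{1-\beta_2}D(h\tau)x+hb(h\tau)^*\zeta .
$$
On each bounded $\tau$-interval, the coefficients are bounded in $L^1$ and the terms with $b$ tend to $0$ in $L^1$. The primitives of $h^{1-\beta_1}a(h\tau)$ and $h^{1-\beta_2}D(h\tau)$ converge uniformly there to $\tau^{\beta_1}\bar a_0$ and $\tau^{\beta_2}\bar d_0$.

Take Weyl solutions along a sequence $\kappa\to\infty$ whose initial data $(x(0),\zeta(0))$ have norm one and converge. By Lemma \ref{lem:aver}, they converge locally uniformly on $[0,\infty)$. In the variable $\xi=\tau^{\beta_1}$, the limit satisfies
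$$
x'=-\bar a_0\zeta,\qquad\zeta'=-(p-1)\xi^{p-2}\bar d_0x,\qquad\re\ip x\zeta\ge0,
$$
where the inequality comes from \eqref{passive}. Hence $\hat x=\bar a_0^{-1/2}x$ has nonincreasing norm.

The component of $\hat x$ along an eigenvector of $\bar a_0^{1/2}\bar d_0\bar a_0^{1/2}$, with eigenvalue $\delta$, is thus a bounded solution of $\phi''=\delta(p-1)\xi^{p-2}\phi$. Such a solution is a multiple of
$$
\xi^{1/2}K_\nu\big(2\sqrt{\delta\nu(1-\nu)}\,\xi^{p/2}\big),
$$
where $K_\nu$ is the modified Bessel function of the second kind. The expansion of $K_\nu$ at zero gives $-\phi'(0)=C_\nu\delta^\nu\phi(0)$. Since $\hat x'=-\bar a_0^{1/2}\zeta$, this means that $\zeta(0)=G_0x(0)$.

So every limit point of unit vectors in the graphs of $\kappa^{1-2\nu}Z_0(\kappa)$ lies in the graph of $G_0$. It follows that $\kappa^{1-2\nu}Z_0(\kappa)\to G_0$.
\end{proof}

\end{document}
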